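# A short construction of $p$-adic $L$-functions for Hilbert modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergdall and Hansen attach $p$-adic $L$-functions to decently $p$-refined Hilbert modular forms, including critically refined ones. We give a short proof of their theorem. The main simplification concerns the smoothness of the eigenvariety. Once the central character is fixed, the dual exponential map embeds the tangent space into a sum of $[F:\mathbf Q]$ explicit lines, and critical, non-critical and Steinberg places are treated alike.

## 1. Introduction

This note reproves the main theorem of [BH], which produces a $p$-adic $L$-function from a refined Hilbert cusp form of any finite slope. We use no result of [BH], nor the local theorem of [Ber] on which it rests.

### 1.1. The main result

Let $F$ be a totally real field of degree $d$ and discriminant $\Delta_F$, with real embeddings $\Sigma$. Fix a prime $p$ and an identification $\mathbf C=\overline{\mathbf Q}_p$. Let $\pi$ be a cuspidal automorphic representation of $\mathrm{GL}_2(\mathbf A_F)$ of cohomological weight $\lambda=(\kappa,w)$. Thus $\pi_\sigma$ is the discrete series of weight $\kappa_\sigma+2\ge2$ with central character $x^{-w}$. We assume that $\pi_v$ has an Iwahori-fixed vector for each $v\mid p$, and write $\mathfrak n$ for the prime-to-$p$ conductor.

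Let $L(\pi,s)$ be the Dirichlet series of Hecke eigenvalues. Put $\Gamma_{\mathbf C}(s)=(2\pi)^{-s}\Gamma(s)$ and $\Lambda(\pi,s)=L(\pi,s)\prod_\sigma\Gamma_{\mathbf C}(s+\frac{\kappa_\sigma-w}2)$. A *$p$-refinement* is a tuple $\alpha=(\alpha_v)_{v\mid p}$ of non-zero numbers such that
$$L_v(\pi,s)^{-1}=(1-\alpha_vq_v^{-s})(1-\beta_vq_v^{-s})$$
for some $\beta_v$. At a Steinberg place, $\beta_v=0$.

An integer $m$ is *critical for $\lambda$* if the tuple $j=m+\frac{\kappa-w}2$ satisfies $0\le j\le\kappa$. For such $m$ and a finite order Hecke character $\theta$, set $\epsilon_\sigma=(-1)^m\theta_\sigma(-1)$ and
$$\Lambda^{\rm alg}(\pi\otimes\theta,m+1)=\frac{\theta_\infty(-1)\,i^{j+1}\Delta_F^{m+1}\Lambda(\pi\otimes\theta,m+1)}{G(\theta)\,\Omega^\epsilon_\pi}.$$
The Gauss sum and the period are recalled in §2.2.

The pair $(\pi,\alpha)$ defines a Hecke eigensystem $x$. We write $(-)_x$ for its generalized eigenspace and $(-)[x]$ for its eigenspace. There is a map $I_\lambda:H^*_c(\mathscr D_\lambda)\to H^*_c(\mathscr L_\lambda)$ from distribution-valued to classical cohomology (§2.1).

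**Definition 1.1.1** ([BH]). The refinement $\alpha$ is *non-critical* if $I_\lambda$ is an isomorphism on $x$-parts, and *critical* otherwise. It is *decent* if it is non-critical or if all of the following hold.

- (D1) $H^i_c(\mathscr D_\lambda)_x\neq0$ exactly for $i=d$.
- (D2) $H^1_f(G_F,\operatorname{ad}\rho_\pi)=0$.
- (D3) $\alpha_v\ne\beta_v$ for all $v\mid p$.

Let $\Gamma_F$ be the Galois group of the maximal abelian extension of $F$ unramified outside $p\infty$, and $\mathscr X$ its rigid space of characters. Let $\mathscr E$ be the eigenvariety of tame level $\mathfrak n$ (§2.3).

**Theorem 1.1.2.** *Let $(\pi,\alpha)$ be decent, and put $E=\mathbf Q(\pi,\alpha)$ and $L=\mathbf Q_p(E)$. For each $\epsilon\in\{\pm1\}^\Sigma$ there is a function $L_p^\epsilon(\pi,\alpha)\in\mathscr O(\mathscr X)\otimes L$ with the following properties.*

***a. Canonicity:*** *It is well defined up to $L^\times$, and up to $E^\times$ when $\alpha$ is non-critical.*

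***b. Support:*** *It vanishes at characters whose sign is not $\epsilon$.*

***c. Growth:*** *Its growth is at most $h=\sum_{v\mid p}e_vv_p(\alpha_v)+\sum_\sigma\frac{\kappa_\sigma-w}2$.*

***d. Interpolation:*** *Let $m$ be critical for $\lambda$, let $\theta$ have conductor $\prod_{v\mid p}\mathfrak p_v^{f_v}$, and suppose that $\chi=\theta\chi_{\rm cyc}^m$ has sign $\epsilon$. If $\alpha$ is critical, the value at $\chi$ is $0$. Otherwise it is $\Lambda^{\rm alg}(\pi\otimes\theta,m+1)\prod_{v\mid p}\mathcal E_v$, where*
$$\mathcal E_v=\begin{cases}\bigl(1-\theta(\varpi_v)^{-1}\alpha_v^{-1}q_v^m\bigr)\bigl(1-\theta(\varpi_v)\beta_vq_v^{-m-1}\bigr)&\text{if }f_v=0,\\ (q_v^{m+1}/\alpha_v)^{f_v}&\text{if }f_v>0.\end{cases}$$

***e. Variation:*** *Every small enough neighborhood $U$ of $x$ in $\mathscr E$ carries a function $\mathbf L^\epsilon\in\mathscr O(U)\widehat\otimes\mathscr O(\mathscr X)$, canonical up to $\mathscr O(U)^\times$. At each decent point $x'=(\pi',\alpha')$ of $U$ it specializes to $c_{x'}L_p^\epsilon(\pi',\alpha')$ with $c_{x'}\in k_{x'}^\times$.*

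***f. Uniqueness:*** *Assume Leopoldt's conjecture for $F$ at $p$. Let $L'$ be another assignment satisfying b–e, with any families $\mathbf L'$ in e. Then $L'(\pi,\alpha)\in L^\times\cdot L_p^\epsilon(\pi,\alpha)$, unless exactly one of the two functions is zero.*

**Remark 1.1.3.** The statement departs from [BH, Theorem 1.1.2] in three places.

1. There, part e assumes that $\mathscr E$ is smooth at $x$. We do not need this.
2. There, the first factor of $\mathcal E_v$ has $\theta(\varpi_v)$ in place of its inverse. This is a misprint; compare [BH, Corollary 7.6.7].
3. There, part f is asserted without proof and without the proviso about zero. If e is understood to refer to the canonical family, the proviso is unnecessary. If other families are allowed, it is needed. See Remark 5.2.1.

### 1.2. The method

The $p$-adic $L$-function is a torus period of an eigenclass in $H^d_c(\mathscr D_\lambda)^\epsilon$. The difficulty is to show that this class is unique up to scalar. At a critical point, this follows from the smoothness of $\mathscr E$.

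To prove smoothness we fix the central character, which leaves a space of dimension $d$. A tangent vector gives a deformation of $\rho_\pi$. After a twist, the obstruction to this deformation being de Rham at $v\mid p$ is an endomorphism $\nu_v$ of the rank two module $D_v=D_{\rm dR}$. Two facts constrain it.

- The line $\ell_v\subset D_v$ given by the refinement deforms, so $\nu_v$ kills $\ell_v$.
- The Hodge–Tate weight $0$ stays constant, so $\nu_v$ lands in $\mathrm{Fil}^1D_v$.

By (D2), a tangent vector is determined by the $\nu_v$. The tangent space therefore embeds in
$$\bigoplus_{v\mid p}\operatorname{Hom}(D_v/\ell_v,\ \mathrm{Fil}^1D_v).$$
This space has dimension $d$, whatever the position of $\ell_v$ relative to the Hodge filtration.

### 1.3. Comparison to other results

The passage from smoothness to multiplicity one is due to Bellaïche [Bel], who also credits Chenevier. It is followed in [BH], and our period map is the one defined there.

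In [BH], smoothness is deduced from the dimension of a weakly refined deformation space. That dimension is bounded using triangulations, critical types and the cohomology of $(\varphi,\Gamma)$-modules, in [Ber] for crystalline places and in a separate appendix for Steinberg places. Related bounds appear in [BHS1]. Lemma 3.3.1 replaces these calculations. Its operator $\nu$ is Kato's dual exponential [Ka], or the first-order part of Fontaine's operator. The idea of constraining Fontaine's operator by both the Hodge flag and the refinement comes from the local model of Breuil, Hellmann and Schraen [BHS2]. For a tangent vector in rank two, only Tate's computation of Galois cohomology is needed.

We also avoid the homological eigenvariety, the global geometry of $\mathscr E$, and the twisting operators on cochains used in [BH]. The cycles in §4 are Dimitrov's [Di]. Fixing the central character and computing with local zeta integrals both occur in the non-critical construction of [BDJ]. Variation at a double root was obtained for $F=\mathbf Q$ by Betina and Williams [BW].

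The proof of [BH, Lemma 8.2.1] uses that a critical refinement is critical in each sign component separately. We found no justification for this there, and Appendix A supplies one. Non-vanishing $L$-values were used to control overconvergent cohomology in [BaW]. Our proof of Lemma 5.1.1 also recovers the criterion of [BBL] that, under (D1)–(D3), the critical points are those ramified over weight space.

### 1.4. Organization

Section 2 lists the results we quote. As in [BH], they include the theorem of Kisin and Liu on crystalline periods. Section 3 treats the eigenvariety and Section 4 the period maps. Theorem 1.1.2 is proved in Section 5.

### 1.5. Notations

Write $\mathbf A=\mathbf A_F$, $\mathcal O_p=\mathcal O_F\otimes\mathbf Z_p$, $G=\mathrm{GL}_2$ and $t(x)=\operatorname{diag}(x,1)$. A finite place $v$ has uniformizer $\varpi_v$, ramification index $e_v$ and residue cardinality $q_v$. The embeddings inducing $v\mid p$ form $\Sigma_v$. We put $\varpi=(\varpi_v)_{v\mid p}$ and use multi-indices, as in $z^j=\prod_\sigma\sigma(z)^{j_\sigma}$.

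Uniformizers correspond to geometric Frobenius elements. Hodge–Tate weights are the jumps of the Hodge filtration. We write $\varphi_v$ for the linearized crystalline Frobenius at $v$.

## 2. Cohomology and Hilbert modular forms

### 2.1. Local systems

Let $K$ be $K_1(\mathfrak n)$ away from $p$ and the upper triangular Iwahori subgroup at $p$. Put $Y=G(F)\backslash G(\mathbf A)/F_\infty^\times\mathrm{SO}_2(F_\infty)K$. A left $K_p$-module $M$ defines a sheaf on $Y$ whose sections satisfy $s(\gamma gk)=k_p^{-1}s(g)$. We write $H^*_c(M)$ for its compactly supported cohomology. Right translation by $t(\zeta)$, for $\zeta\in\{\pm1\}^\Sigma$, splits this into sign components.

Let $\mathscr W$ be the space of pairs $(\lambda_1,\lambda_2)$ of characters of $\mathcal O_p^\times$ whose product kills the totally positive units. For a weight valued in an affinoid algebra $R$, let $\mathscr A_R$ be the locally analytic functions $\mathcal O_p\to R$ and $\mathscr D_R$ its continuous dual. The integral matrices $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G(F_p)$ with $c\in\varpi\mathcal O_p$ and $d\in\mathcal O_p^\times$ act by
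$$(f|g)(z)=\lambda_1\lambda_2^{-1}(cz+d)\,\lambda_2(\det g)\,f\Bigl(\frac{az+b}{cz+d}\Bigr),$$
where $\lambda_2(\varpi_v):=1$. Hence the algebra $\mathbf T$ generated by $T_v,S_v$ for $v\nmid\mathfrak np$ and $U_v$ for $v\mid p$ acts on $H^*_c(\mathscr D_R)$.

A cohomological weight is viewed as $(z^{(w+\kappa)/2},z^{(w-\kappa)/2})$. The span $P_\lambda$ of the $z^j$ with $0\le j\le\kappa$ is then stable. Its dual is $\mathscr L_\lambda$, and $I_\lambda$ is restriction to $P_\lambda$. Replacing $\lambda_2(\det g)$ by $(\det g)^{(w-\kappa)/2}$ gives an algebraic action $f\|g$ on $P_\lambda$, which agrees with $f|g$ on $K_p$. Because of this rescaling, the $U_v$-eigenvalue of $x$ is $\alpha_v^\sharp=\varpi_v^{(\kappa-w)/2}\alpha_v$.

### 2.2. The Eichler–Shimura construction

Let $\phi$ be a holomorphic cusp form of weight $\lambda$ and level $K$. For $\tau=u+iy$ and $g\in G(\mathbf A_f)$, put
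$$\omega_\phi(\tau,g)=y^{\frac{w-\kappa}2-1}\,\phi\left(\left(\begin{smallmatrix}y&u\\0&1\end{smallmatrix}\right)g\right)\cdot\bigl[f\mapsto(f\|g_p^{-1})(\tau)\bigr]\,d\tau.\tag{2.2.1}$$
This rapidly decreasing form defines a class in $H^d_c(\mathscr L_\lambda)$.

Let $e_F$ be the character of $\mathbf A/F$ equal to $e^{2\pi i\operatorname{tr}}$ at infinity, and $\mathbf d$ a finite idele generating the different. For $x_\infty\gg0$, the refined newform $\phi_\alpha$ has the expansion
$$\phi_\alpha\left(\begin{smallmatrix}x&u\\0&1\end{smallmatrix}\right)=|x|\sum_{\xi\gg0}a(\xi x\mathbf d)\,(\xi x_\infty)^{\frac{\kappa-w}2}e^{-2\pi\operatorname{tr}(\xi x_\infty)}e_F(\xi u).\tag{2.2.2}$$
Here $a$ is multiplicative, supported on integral ideals, agrees with the coefficients of $L(\pi,s)$ away from $p$, and has $a(\mathfrak p_v^r)=\alpha_v^r$ for $v\mid p$.

The period $\Omega_\pi^\epsilon$ makes the $\epsilon$-part of the class of the newform rational over $\mathbf Q(\pi)$. So $\Phi^\epsilon=\omega^\epsilon_{\phi_\alpha}/\Omega_\pi^\epsilon$ is defined over $E$. For these facts and the next, see [Har, Hi, RT].

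**(H1)** Each eigensystem in $H^*_c(\mathscr L_\lambda)$ is either Eisenstein, hence attached to a sum of two Galois characters, or comes from a pair $(\pi,\alpha)$ whose prime-to-$p$ conductor divides $\mathfrak n$. If that conductor equals $\mathfrak n$, then $H^*_c(\mathscr L_\lambda)^\epsilon_x$ lies in degree $d$, and its eigenspace is the line spanned by $\Phi^\epsilon$. Under (D3) it equals this line.

Put $\psi_v(u)=e_F(u/\mathbf d_v)$. For $\theta$ of conductor $\mathfrak f$, the Gauss sum is defined by
$$G(\theta^{-1})=\theta(\mathbf d)^{-1}\prod_{v\mid\mathfrak f}g_v,\qquad g_v=\sum_{u\in(\mathcal O_v/\mathfrak f)^\times}(\theta_v\psi_v)(u\varpi_v^{-f_v}).$$
It satisfies $G(\theta)G(\theta^{-1})=\theta_\infty(-1)N\mathfrak f$.

### 2.3. Finite slope cohomology

Slopes refer to $U_p=\prod U_v^{e_v}$, so $x$ has slope $h$. We quote two facts from [Han, §§3–4].

**(H2)** Over any small enough affinoid neighborhood $\operatorname{Sp}R$ of a weight, there is a perfect complex $C^\bullet$ with a $\mathbf T$-action in the derived category, such that $C^\bullet\otimes^{\mathbf L}R'$ computes $H^*_c(\mathscr D_{R'})_{\le h}$ for all affinoid $R\to R'$. The space $\mathscr E$ is glued from the spectra of the images of $\mathbf T\otimes R$ in $\operatorname{End}H^*(C^\bullet)$.

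**(H3)** If $\lambda$ is cohomological and $h<1+\min\kappa_\sigma$, then $I_\lambda$ is an isomorphism on slope $\le h$ parts.

The operators $T_v,S_v,U_v$ have integral eigenvalues, because they preserve the unit balls of the Banach spaces of distributions.

### 2.4. Galois representations

**(G1)** ([Ca, Ta, Sk].) There is an absolutely irreducible $\rho_\pi:G_F\to\mathrm{GL}_2(\overline{\mathbf Q}_p)$ compatible with the local Langlands correspondence at all finite places. For $v\nmid\mathfrak np$, the trace and determinant of $\mathrm{Frob}_v$ are the eigenvalues of $T_v$ and $q_vS_v$. At $v\mid p$ it is semistable with weights $\frac{w-\kappa_\sigma}2$ and $\frac{w+\kappa_\sigma}2+1$. The eigenvalues of $\varphi_v$ are $\alpha_v,\beta_v$ in the unramified (crystalline) case, and $\alpha_v,q_v\alpha_v$ in the Steinberg case.

Since $\pi_v$ is generic, its Weil–Deligne representation $r$ has $\operatorname{Hom}(r,r(1))=0$. For $\operatorname{ad}\rho_\pi$, local duality, the Euler characteristic formula and [BK, §3.8] therefore give
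$$H^1=H^1_f\ \text{ at }v\nmid p,\qquad H^1_g=H^1_f\ \text{ at }v\mid p.\tag{2.4.1}$$

**(G2)** (Tate; see [Ka, II.1.2.3].) Let $V$ be de Rham and $B\in\{\mathbf C_p,B^+_{\rm dR},B_{\rm dR}\}$. Cup product with $\log\chi_{\rm cyc}$ is an isomorphism $H^0(B\otimes V)\to H^1(B\otimes V)$.

**(G3)** (Sen [Se].) A representation of $G_{F_v}$ over an affinoid algebra $A$ has a Sen polynomial in $(F_v\otimes A)[X]$, compatible with base change.

**(G4)** (Kisin [Ki], Liu [Li, Proposition 5.13].) Let $A$ be reduced, let $V$ have rank two and Sen polynomial $X(X+k)$, and let $a\in A^\times$. Suppose there is a Zariski-dense set $Z$ of points such that:

- for $z\in Z$, the representation $V_z$ is crystalline, all $k_\sigma(z)$ are positive, and $a(z)$ is an eigenvalue of $\varphi_v$;
- for each $c$, the points of $Z$ with all $k_\sigma>c$ accumulate at every point of $Z$.

If $V_x$ is semistable and $a(x)$ is a simple eigenvalue on $D_{\rm st}(V_x)$, then near $x$ the module $D^+_{\rm crys}(V)^{\varphi_v=a}$ is free of rank one and commutes with base change.

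## 3. The eigenvariety

### 3.1. Neighborhoods of a decent point

Fix a decent $x$ of weight $\lambda$ and slope $h$. By (H1) or (D1), the space $H^*_c(\mathscr D_\lambda)_x$ is non-zero and lies in degree $d$.

Take $R$ and $C^\bullet$ as in (H2). The image of $\mathbf T\otimes R$ in the endomorphisms of $C^\bullet$ is finite over $R$, and rigid local rings are henselian. So after shrinking, an idempotent separates $x$ from the other points above $\lambda$. The corresponding summand of $C^\bullet$ has fiber at $\lambda$ concentrated in degree $d$. After shrinking again, it is a finite free module $M=\bigoplus M^\epsilon$ in degree $d$.

Let $A$ be the image of $\mathbf T\otimes R$ in $\operatorname{End}_RM$. As $R$ shrinks, the spaces $U=\operatorname{Sp}A$ form a basis of neighborhoods of $x$ in $\mathscr E$. They lie in the middle-degree locus $\mathscr E_{\rm mid}$ of [BH]. Put $N^\epsilon=\operatorname{Hom}_R(M^\epsilon,R)$. For $y\in U$, base change gives
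$$H^d_c(\mathscr D_{\lambda_y}\otimes k_y)^\epsilon[y]=\operatorname{Hom}_A(N^\epsilon,k_y).\tag{3.1.1}$$

**Theorem 3.1.1.** *For $U$ small enough:*

1. *Each $N^\epsilon$ is free of rank one over $A$.*
2. *Every classical point of $U$ has prime-to-$p$ conductor $\mathfrak n$.*
3. *If (D3) holds, then $U$ is smooth.*

The proof occupies the rest of this section. The assertions may be checked after a finite extension of scalars, so we enlarge $L$ freely and work over it.

We first fix the central character. For $u=(u_\sigma)$ in a small $d$-dimensional polydisc $\Omega$, put $\xi_u(z)=\exp(\sum u_\sigma\log\sigma(z))$. Let $\mathscr V$ be a small polydisc about $1$ in $\mathscr X$. The map
$$\Omega\times\mathscr V\to\mathscr W,\qquad(u,\vartheta)\mapsto(\lambda_1\xi_u\vartheta^{-1},\ \lambda_2\xi_u^{-1}\vartheta^{-1})$$
is bijective on tangent spaces, so it identifies its source with a neighborhood of $\lambda$.

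Multiplying sections by $\vartheta(\det g)$ identifies the cohomology over $\Omega\times\mathscr V$ with the base change of the cohomology over $\Omega$. It preserves signs and slopes, and multiplies $T_v,S_v,U_v$ by units of $\mathscr O(\mathscr V)$. Thus $A$ and $M$ arise from their analogues over $\Omega$ by applying $\widehat\otimes\,\mathscr O(\mathscr V)$. Twisting by $\vartheta$ does not change the prime-to-$p$ conductor of a Galois representation.

For the rest of §3 we may therefore take $R=\mathscr O(\Omega)$.

### 3.2. Classical points

For sufficiently divisible $u\in\mathbf Z_{\ge0}^\Sigma$, the weight at $u$ is $(\kappa',w)$ with $\kappa'=\kappa+2u$. Let $Z\subset U$ be the set of points above those weights with $\min\kappa'_\sigma>2h$.

The ring $A$ is finite and torsion-free over $R$, so each component of $U$ has dimension $d$ and surjects onto $\Omega$. Hence $Z$ is Zariski-dense in $U$. The same argument, applied near a point of $Z$, gives the accumulation property in (G4).

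**Proposition 3.2.1.** *For $\Omega$ small enough:*

1. *The ring $A$ is reduced and acts faithfully on each $M^\epsilon$.*
2. *There is a continuous $\rho:G_F\to\mathrm{GL}_2(A)$, unramified outside $\mathfrak np\infty$, such that $\mathrm{Frob}_v$ has trace $T_v$ and determinant $q_vS_v$. Every specialization has prime-to-$p$ conductor $\mathfrak n$.*
3. *Each $z\in Z$ is cuspidal, non-critical, unramified at $p$, and satisfies (D3).*

*Proof.* By (H1), (H3) and (G1), each $z\in Z$ has a two-dimensional Galois representation. The $T_v$ are power-bounded, so after shrinking they lie in a compact subring of $A^{\rm red}$. By Chebotarev's theorem, the traces at the points of $Z$ then come from a pseudocharacter valued in $A^{\rm red}$ [Ch, Proposition 7.1.1].

This pseudocharacter is absolutely irreducible at $x$. After shrinking, it is the trace of a representation $\rho$ over $A^{\rm red}$ with absolutely irreducible fibers ([Rou], [BC, Lemma 4.3.7]). In particular the points of $Z$ are cuspidal. They are non-critical by (H3).

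For $v\mid\mathfrak n$, the conductor exponent of $\rho_y$ is $\int_{-1}^\infty\operatorname{codim}\rho_y^{G_v^s}\,ds$, where the $G_v^s$ are the upper ramification groups. Wild inertia has finite image under $\rho$, so only finitely many groups $\rho(G^s_v)$ occur. Each codimension is lower semicontinuous in $y$ for the Zariski topology, so the conductor is too. After shrinking, it is divisible by $\mathfrak n$ everywhere. It divides $\mathfrak n$ on the dense set $Z$, so it equals $\mathfrak n$ everywhere.

Let $z=(\pi',\alpha')\in Z$. Suppose that $\pi'_v$ is Steinberg or that $\alpha'_v=\beta'_v$. Then $\alpha_v'^2$ is a unit times $q_v^w$ or $q_v^{w+1}$, so
$$e_v\,v_p(\alpha_v'^\sharp)\ge\tfrac12\sum_{\sigma\in\Sigma_v}\kappa'_\sigma>h.$$
This is impossible, since $z$ has slope at most $h$ and all $U_v$-eigenvalues are integral. This proves (3).

By (H1), the fiber of $M^\epsilon$ at one of our weights is now a direct sum of lines, one for each point of $Z$ above it. If $a\in A$ is nilpotent, or kills some $M^\epsilon$, then $a$ vanishes on $Z$. So $a$ kills the fibers of the free module $M$ at a dense set of weights, and $a=0$. This proves (1). The determinant formula in (2) holds on $Z$, hence in $A$. ∎

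### 3.3. A deformation calculation

Let $V$ be a two-dimensional de Rham representation of $G_{F_v}$ over $L$, with weights $0<k_\sigma$ at each $\sigma\in\Sigma_v$. Put $D=D_{\rm dR}(V)$. Then $\mathrm{Fil}^0D=D$, and $\mathrm{Fil}^1D$ is free of rank one over $F_v\otimes L$.

**Lemma 3.3.1.** *There is a linear map $\nu:H^1(G_{F_v},\operatorname{ad}V)\to\operatorname{End}_{F_v\otimes L}(D)$ with kernel $H^1_g$. If $c$ is the class of a deformation $\widetilde V$ to $L[\varepsilon]$, then:*

1. *$\nu(c)$ kills every element of $D$ that lifts to $D_{\rm dR}(\widetilde V)$.*
2. *If $X$ divides the Sen polynomial of $\widetilde V$, then $\nu(c)D\subset\mathrm{Fil}^1D$.*

*Proof.* By (G2), there is a unique $\nu(c)\in\mathrm{Fil}^0\operatorname{End}D$ such that
$$c=\nu(c)\cup\log\chi_{\rm cyc}\quad\text{in }H^1(B^+_{\rm dR}\otimes\operatorname{ad}V).$$
By (G2) for $B_{\rm dR}$, the kernel of $\nu$ is $H^1_g$.

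Tensor $0\to V\to\widetilde V\to V\to0$ with $B=B_{\rm dR}$ or $\mathbf C_p$. The connecting map is cup product with $c$, so it sends $e$ to $\nu(c)e\cup\log\chi_{\rm cyc}$. By (G2), the operator $\nu(c)$ kills each $e\in H^0(B\otimes V)$ that lifts to $H^0(B\otimes\widetilde V)$. For $B=B_{\rm dR}$ this is (1).

In (2), the Sen polynomial is $X(X+\tilde k)$ with $\tilde k$ a unit. The kernel of the Sen operator is then a direct summand whose formation commutes with reduction modulo $\varepsilon$. So every element of $H^0(\mathbf C_p\otimes V)=D/\mathrm{Fil}^1D$ lifts, and $\nu(c)$ vanishes on this quotient. ∎

### 3.4. Smoothness

**Proposition 3.4.1.** *If (D2) and (D3) hold, then $A$ is regular at $x$.*

*Proof.* For $v\mid p$, view the restriction of $\lambda_2\xi_u^{-1}$ to $\mathcal O_v^\times$ as a character $\eta_v:G_{F_v}\to R^\times$ trivial on $\varpi_v$. Put $V_v=\rho|_{G_{F_v}}\otimes\eta_v$.

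At $z\in Z$, this representation is crystalline with weights $0$ and $\kappa'_\sigma+1$, and $U_v(z)$ is an eigenvalue of $\varphi_v$. By density its Sen polynomial is
$$X(X+\kappa+1+2u).\tag{3.4.1}$$
By (G1) and (D3), the eigenvalue $\alpha_v^\sharp$ is simple at $x$. So (G4) applies with $a=U_v$. Let $e$ generate $D_{\rm crys}(V_{v,x})^{\varphi_v=\alpha^\sharp_v}$, and let $\ell_v$ be its span in $D_v=D_{\rm dR}(V_{v,x})$.

Let $\tau:A\to L[\varepsilon]$ be a tangent vector at $x$. By (G4), the vector $e$ lifts to $\tilde e\in D_{\rm crys}(V_{v,\tau})$ with $\varphi_v\tilde e=\tau(U_v)\tilde e$. Lemma 3.3.1 and (3.4.1) now give a linear map
$$T_xU\longrightarrow\bigoplus_{v\mid p}\operatorname{Hom}_{F_v\otimes L}(D_v/\ell_v,\mathrm{Fil}^1D_v),\qquad\tau\mapsto(\nu(V_{v,\tau}))_v.$$
The target has dimension $d=\dim U$, so it suffices to prove injectivity. Let $\tau$ be in the kernel. We check that it is constant on generators of $A$.

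*The weight.* Each $V_{v,\tau}$ is de Rham, so its Sen operator is semisimple. By (3.4.1), $\tau(u_\sigma)=0$ for all $\sigma$. In particular $\eta_v$ is constant along $\tau$.

*The operators $T_v$ and $S_v$.* The class of $\rho_\tau$ now lies in $H^1_g$ at each $v\mid p$. By (2.4.1) it lies in $H^1_f(G_F,\operatorname{ad}\rho_\pi)$, which vanishes. So $\rho_\tau$ is the constant deformation, and its trace and determinant are constant.

*The operators $U_v$.* Now $V_{v,\tau}=V_{v,x}[\varepsilon]$. Write $\tilde e=e+\varepsilon e'$ and $\tau(U_v)=\alpha^\sharp_v+b\varepsilon$. Then $(\varphi_v-\alpha_v^\sharp)e'=be$. Since $\alpha_v^\sharp$ is simple, $b=0$. ∎

*Proof of Theorem 3.1.1.* Part (2) follows from Proposition 3.2.1(2).

Suppose that $x$ is non-critical. By (H1) and (3.1.1), the fiber of $N^\epsilon$ at $x$ is a line. So $N^\epsilon$ is cyclic near $x$. It is faithful, hence free of rank one. If (D3) also holds, then $M^\epsilon$ has rank one over $R$, so $A=R$.

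Otherwise (D2) and (D3) hold, and $A$ is regular at $x$. The $d$ coordinates $u_\sigma$ form a regular sequence on $N^\epsilon$. By the Auslander–Buchsbaum formula, $N^\epsilon$ is free over $A$ near $x$. Its rank is one, by (3.1.1) at a point of $Z$. ∎

## 4. Period maps

### 4.1. Definition of period maps

Let $g\in G(\mathbf A_f)$, and let $W\subset\widehat{\mathcal O}_F^\times$ be an open subgroup with $g^{-1}t(W)g\subset K$. The space $C_W=F^\times\backslash\mathbf A^\times/W$ is a $d$-manifold, oriented by $dx_\infty/x_\infty$. The map $t_g:C_W\to Y$ given by $x\mapsto t(x)g$ is proper.

A *test section* is a function $s$ on $\mathbf A^\times/F^\times(F_\infty^\times)^\circ$, valued in $\mathscr A_R$ or $P_\lambda$, such that $s(xu)=s(x)|(g^{-1}t(u)g)_p$ for $u\in W$. For $\Psi\in H^d_c$ with the dual coefficients, put
$$\operatorname{ev}_{g,W}(\Psi,s)=\int_{C_W}\langle t_g^*\Psi,s\rangle=\sum_i\Psi(t(\sigma_i)g)\bigl(s(\sigma_i)\bigr).\tag{4.1.1}$$
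On the right, $\Psi$ is represented by a compactly supported cochain, and the $\sigma_i$ are lifts to $\mathbf A^\times$ of the simplices of a triangulation of $C_W$. The sum is finite.

Translations preserve the orientation of $C_W$. So if $s$ has sign $\epsilon$, then (4.1.1) depends only on the $\epsilon$-component of $\Psi$.

**Definition 4.1.1.** For a locally analytic $f:\Gamma_F\to R$, let $s_f(x)$ be the function $z\mapsto\lambda_2(z)^{-1}f(xz)$ on $\mathcal O_p^\times$, extended by zero. The *period map* is
$$\mathscr P(\Psi)(f)=\operatorname{ev}_{1,\widehat{\mathcal O}_F^\times}(\Psi,s_f).$$

By (4.1.1), $\mathscr P(\Psi)$ is a finite sum of distributions. Through the Amice transform we obtain an $R$-linear map
$$\mathscr P:H^d_c(\mathscr D_R)\to R\,\widehat\otimes\,\mathscr O(\mathscr X),$$
compatible with base change in $R$.

For $n=(n_v)_{v\mid p}$ with all $n_v\ge1$, put $U^n=\prod U_v^{n_v}$ and $W_n=\{u\equiv1\bmod\varpi^n\}$. Let $\delta_a=\left(\begin{smallmatrix}\varpi^n&a\\0&1\end{smallmatrix}\right)\in G(F_p)$ and $\delta=\delta_1$.

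**Lemma 4.1.2.** *We have $\mathscr P(U^n\Psi)(f)=\operatorname{ev}_{\delta,W_n}(\Psi,s_f|\delta)$.*

*Proof.* The left side is $\sum_i\sum_{a\bmod\varpi^n}\Psi(t(\sigma_i)\delta_a)(s_f(\sigma_i)|\delta_a)$. The terms with $a\notin\mathcal O_p^\times$ vanish. For a unit $a$ we have $\delta_a=t(a)\delta\,t(a)^{-1}$, so the term equals $\Psi(t(\sigma_ia)\delta)(s_f(\sigma_ia)|\delta)$. The simplices $\sigma_ia$ triangulate $C_{W_n}$. ∎

### 4.2. Growth properties

Let $\mathbf A^\circ$ be the unit ball of the Tate algebra on $\mathcal O_p\cong\mathbf Z_p^d$. A distribution $\mu$ on $\Gamma_F$ has *growth at most $h$* if there is a constant $c$ such that $|\mu(f)|\le cp^{rh}$ whenever $r\ge1$ and all the functions $z\mapsto f(\gamma(1+p^rz))$ lie in $\mathbf A^\circ$. The radius shrinks at all places above $p$ together, as in the argument of [BH, §7.4].

For the rest of §4, let $\Psi\in H^d_c(\mathscr D_\lambda)^\epsilon[x]$.

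**Proposition 4.2.1.** *The distribution $\mathscr P(\Psi)$ has growth at most $h$.*

*Proof.* The lattice $\mathbf A^\circ$ is $K_p$-stable; let $\mathbf D^\circ$ be its dual. After scaling, the image of $\Psi$ in $H^d_c(\mathbf D^\circ[1/p])$ comes from $H^d_c(\mathbf D^\circ)$.

Take $f$ as above and $n_v=re_v$. Then $(s_f(x)|\delta)(z)=\lambda_2(1+\varpi^nz)^{-1}f(x(1+\varpi^nz))$ lies in $\mathbf A^\circ$. By Lemma 4.1.2, $\mathscr P(U_p^r\Psi)(f)$ is integral. Hence $|\mathscr P(\Psi)(f)|\le p^{rh}$. ∎

### 4.3. Interpolation

**Lemma 4.3.1.** *Let $m$ be critical for $\lambda$, let $\theta$ be trivial on $W$, and put $\chi=\theta\chi_{\rm cyc}^m$. Then $s(x)=\chi(x)\cdot z^j\|g_p$ is a test section, and*
$$\operatorname{ev}_{g,W}(\omega_\phi,s)=i^{j+1}[\widehat{\mathcal O}_F^\times:W]\int_{F^\times\backslash\mathbf A^\times}\phi(t(x)g)\,\theta(x)|x|^m\,d^\times x,$$
*where $\widehat{\mathcal O}_F^\times$ has volume one.*

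*Proof.* Let $y=x_\infty\gg0$. We have $z^j\|t(x_p)=N(x_p)^mz^j$ and $\chi_{\rm cyc}(x)=|x_f|N(x_p)$. So $s(x)=\theta(x)|x_f|^m\,z^j\|(t(x)g)_p$, which is a test section. By (2.2.1), the form to be integrated is
$$y^{\frac{w-\kappa}2-1}\phi(t(x)g)\,\theta(x)|x_f|^m(iy)^j\,d(iy)=i^{j+1}\phi(t(x)g)\,\theta(x)|x|^m\,\frac{dy}y.\qquad∎$$

**Proposition 4.3.2.** *Let $\chi$ be as in Theorem 1.1.2d. If $I_\lambda\Psi=0$, then $\mathscr P(\Psi)(\chi)=0$. If $I_\lambda\Psi=\Phi^\epsilon$, then $\mathscr P(\Psi)(\chi)=\Lambda^{\rm alg}(\pi\otimes\theta,m+1)\prod\mathcal E_v$.*

*Proof.* Take $n_v=\max(1,f_v)$, and let $s$ be the section of Lemma 4.3.1 for $g=\delta$. Then
$$s_\chi(x)|\delta=\chi(x)(1+\varpi^nz)^j=\varpi^{n(\kappa-w)/2}s(x),$$
which lies in $P_\lambda$. Lemma 4.1.2 gives
$$\mathscr P(\Psi)(\chi)=\alpha^{-n}\operatorname{ev}_{\delta,W_n}(I_\lambda\Psi,s).$$
This proves the first claim.

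For the second, we may replace $\Phi^\epsilon$ by $\omega_{\phi_\alpha}/\Omega^\epsilon_\pi$, because $s$ has sign $\epsilon$. Apply Lemma 4.3.1, insert (2.2.2), unfold, and substitute $x\mapsto x\mathbf d^{-1}$. We treat $m$ as a complex variable with large real part, and then continue analytically. The result is
$$\mathscr P(\Psi)(\chi)=\frac{i^{j+1}\Delta_F^{m+1}\Lambda(\pi\otimes\theta,m+1)}{\theta(\mathbf d)\,\Omega_\pi^\epsilon}\prod_{v\mid p}\frac{J_v}{L_v(\pi\otimes\theta,m+1)},$$
where
$$J_v=(1-q_v^{-1})\sum_{r\ge-n_v}(\alpha_vq_v^{-m-1})^r\int_{\mathcal O_v^\times}(\theta_v\psi_v)(\varpi_v^ru)\,d^\times u.$$

Suppose $f_v=0$, and put $X=\theta(\varpi_v)\alpha_vq_v^{-m-1}$. The mean of $\psi_v(\varpi_v^ru)$ is $1$ for $r\ge0$ and $-1/(q_v-1)$ for $r=-1$. So
$$J_v=\frac{1-q_v^{-1}}{1-X}-\frac1{q_vX}=\frac{1-(q_vX)^{-1}}{1-X},$$
and $J_v/L_v=\mathcal E_v$.

Suppose $f_v>0$. Then $L_v=1$ and only $r=-f_v$ contributes, so $J_v=q_v^{-f_v}g_v\mathcal E_v$.

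Finally, $\theta(\mathbf d)^{-1}\prod_{v\mid\mathfrak f} q_v^{-f_v}g_v=\theta_\infty(-1)/G(\theta)$. ∎

## 5. $p$-adic $L$-functions

### 5.1. The eigenline

Let $x=(\pi,\alpha)$ be decent. By Theorem 3.1.1 and (3.1.1), the space $H^d_c(\mathscr D_\lambda\otimes L)^\epsilon[x]$ is a line.

**Lemma 5.1.1.** *If $\alpha$ is critical, then $I_\lambda$ kills this line for every $\epsilon$.*

*Proof.* Consider $I_\lambda:H^*_c(\mathscr D_\lambda)^\epsilon_x\to H^*_c(\mathscr L_\lambda)^\epsilon_x$. By (D3) and (H1), the target is a line. By Theorem 3.1.1(1), the dimension $r$ of the source is the length of the weight fiber at $x$. In particular it is independent of $\epsilon$.

The map is non-zero for every $\epsilon$, by Proposition A.1. So $r=1$ would make $\alpha$ non-critical. Hence $r>1$, and the kernel is a non-zero $\mathbf T$-submodule. It therefore contains the unique eigenline. ∎

**Definition 5.1.2.** Let $\Psi^\epsilon$ span the eigenline, normalized by $I_\lambda\Psi^\epsilon=\Phi^\epsilon$ if $\alpha$ is non-critical. Put $L_p^\epsilon(\pi,\alpha)=\mathscr P(\Psi^\epsilon)$.

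### 5.2. Proof of Theorem 1.1.2

*Parts a–d.* The class $\Psi^\epsilon$ is unique up to $L^\times$. In the non-critical case it is determined by the choice of $\Omega_\pi^\epsilon$. This gives a. Part b is the observation on signs in §4.1, and c is Proposition 4.2.1. Part d follows from Proposition 4.3.2 and Lemma 5.1.1.

*Part e.* Take $U=\operatorname{Sp}A$ as in Theorem 3.1.1, and a generator $\mathbf n$ of $N^\epsilon$. The restriction of $\mathscr P$ to $M^\epsilon$ is an element of $N^\epsilon\widehat\otimes\mathscr O(\mathscr X)$. Write it as $\mathbf L^\epsilon\cdot\mathbf n$. This defines $\mathbf L^\epsilon$ up to $A^\times$.

For $y\in U$, let $\Psi_y$ be the non-zero eigenclass corresponding under (3.1.1) to $\mathbf n\mapsto1$. Since $\mathscr P$ commutes with base change, $\mathbf L^\epsilon(y)=\mathscr P(\Psi_y)$. A decent point $y$ has conductor $\mathfrak n$ by Theorem 3.1.1(2). So $\Psi_y$ is a non-zero multiple of the class in Definition 5.1.2.

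*Part f.* Under Leopoldt's conjecture, $\chi_{\rm cyc}$ identifies an open subgroup of $\Gamma_F$ with one of $\mathbf Z_p^\times$. By the theorem of Amice–Vélu and Vishik [AV, Vi], a distribution of growth at most $h$ is then determined by its values at $\theta\chi_{\rm cyc}^m$, for all finite order $\theta$ and more than $h$ consecutive integers $m$. So b–d force $L'=L_p^\epsilon$ at every point of the set $Z$ of §3.2.

It follows that for any characters $\chi,\chi'$, the function
$$\mathbf L^\epsilon(\chi)\,\mathbf L'(\chi')-\mathbf L^\epsilon(\chi')\,\mathbf L'(\chi)$$
vanishes on $Z$, and hence at $x$. Thus $L'(\pi,\alpha)$ and $L_p^\epsilon(\pi,\alpha)$ are linearly dependent, as claimed. ∎

**Remark 5.2.1.** If $\mathbf L'$ is required to be the canonical family, then e gives $L'(\pi,\alpha)\in L^\times L^\epsilon_p(\pi,\alpha)$ without exception. Otherwise b–e cannot exclude zero. Indeed, let $x$ be critical. There are only countably many classical points, so some $a\in\mathscr O(U)$ vanishes at $x$ and at no other classical point. Replacing $\mathbf L^\epsilon$ by $a\mathbf L^\epsilon$, and the function at $x$ by $0$, preserves b–e.

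The proof of f at $x$ uses e only at $x$. So if e is imposed on $L'$ only at smooth points, as in [BH], then f holds at all smooth points. These include every decent point satisfying (D3). At a singular point only b–d would remain, and they determine the function exactly when $h<1+\min\kappa_\sigma$.

## Appendix A. Lifting classical classes

**Proposition A.1.** *For every refined pair $x=(\pi,\alpha)$ and every $\epsilon$, the map $I_\lambda$ is non-zero on $H^d_c(\mathscr D_\lambda)_x^\epsilon$.*

We use Rohrlich's theorem [Roh]. Given a cuspidal $\pi'$, a point $s_0$ and a finite set $S$ of primes, it provides infinitely many finite order $\theta$, unramified at $S$ and trivial at infinity, with $L(\pi'\otimes\theta,s_0)\ne0$. A preliminary quadratic twist allows any prescribed sign at infinity.

*Proof.* We construct a class by lifting a torus cycle to $\mathscr D_\lambda$, and detect it by Poincaré duality. We enlarge $L$ as needed.

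*Step 1: a functional.* The dual of $\mathscr L_\lambda$ is $\mathscr L_{\lambda^\vee}$, where $\lambda^\vee=(\kappa,-w)$. Put $\eta=\left(\begin{smallmatrix}0&1\\\varpi&0\end{smallmatrix}\right)\in G(F_p)$. It normalizes $K$, and the transpose of the classical operator $U_v$ is $\eta U_v\eta^{-1}$ up to a central element.

So for a suitable refined newform $\phi_{\alpha'}$ of $\pi^\vee$, the translate $\phi=\eta\phi_{\alpha'}$ has eigensystem $x$ for the transposed Hecke action. Each partial complex conjugation reverses the orientation of $Y$. Therefore
$$\Psi\mapsto\int_YI_\lambda\Psi\cup\omega_\phi^{-\epsilon}$$
factors through the projection to $H^d_c(\mathscr D_\lambda)^\epsilon_x$. It suffices to show that this functional is non-zero.

*Step 2: a cycle.* Let $m$ be the largest critical integer for $\lambda^\vee$, so $m\ge-w/2$. Choose $\theta$ of conductor $\mathfrak f\ne1$ prime to $\mathfrak np$, such that $\theta\chi^m_{\rm cyc}$ has sign $-\epsilon$ and $L(\pi^\vee\otimes\theta,m+1)\neq0$.

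Put $W=\{u\equiv1\bmod\mathfrak f\}$. Let $g$ be $\eta^{-1}$ at $p$, be $\left(\begin{smallmatrix}\varpi_v^{f_v}&1\\0&1\end{smallmatrix}\right)$ at $v\mid\mathfrak f$, and be $1$ elsewhere. Let $s$ be the section of Lemma 4.3.1. It takes values in $P_{\lambda^\vee}\cong\mathscr L_\lambda$.

Unfolding as in Proposition 4.3.2 shows that $\operatorname{ev}_{g,W}(\omega_\phi^{-\epsilon},s)$ is a non-zero multiple of
$$G(\theta^{-1})\,L(\pi^\vee\otimes\theta,m+1)\prod_{v\mid p}\bigl(1-\theta(\varpi_v)\beta'_vq_v^{-m-1}\bigr).$$
This is non-zero, since the standard bound for generic unitary representations gives $|\beta'_v|<q_v^{1-w/2}$.

Truncating Taylor series at $0$ is a retraction $\mathscr A_\lambda\to P_\lambda$ that commutes with diagonal matrices. Its dual is a diagonally equivariant section of $I_\lambda$. The group $(g^{-1}t(W)g)_p$ is diagonal, so $s$ lifts to a section $\tilde s$ of $t_g^*\mathscr D_\lambda$. We obtain a Borel–Moore class
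$$\Xi=t_{g*}([C_W]\cap\tilde s)\in H_d^{\rm BM}(Y,\mathscr D_\lambda),\qquad\langle\omega_\phi^{-\epsilon},I_\lambda\Xi\rangle\ne0.$$
If the boundary of $\Xi$ vanishes, then $\Xi$ comes from $H_d(Y,\mathscr D_\lambda)=H^d_c(\mathscr D_\lambda)$ and we are done.

*Step 3: the boundary.* Fix $v\mid\mathfrak f$. Let $B$ be the upper triangular Borel subgroup, and put
$$B_r=\begin{pmatrix}\mathcal O_v^\times&\varpi_v^{-r}\mathcal O_v\\0&\mathcal O_v^\times\end{pmatrix},\qquad Y_r=B(F)\backslash\bigl(G(\mathbf A^v)\times B(F_v)\bigr)/F_\infty^\times\mathrm{SO}_2(F_\infty)K^vB_r.$$
By the Iwasawa decomposition at $v$, the Borel–Serre boundary of $Y$ is homotopy equivalent to $Y_0$.

The two ends of $C_W$ map to $Y_0$ by $x\mapsto t(x)g$ and $x\mapsto\operatorname{diag}(1,x)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)g$. For large $r$, the induced maps to $Y_r$ are invariant under $\mathcal O_v^\times$. But $\tilde s$ transforms under $\mathcal O_v^\times$ by the non-trivial character $\theta_v$. So $\partial\Xi$ vanishes in $H_{d-1}(Y_r,\mathscr D_\lambda)$.

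It remains to see that $Y_0\to Y_r$ is an isomorphism on $\mathscr D_\lambda$-homology. By strong approximation for the unipotent radical, both spaces are torus bundles over the same base. On fibers the map is $F_\infty/\Lambda_0\to F_\infty/\Lambda_r$, for lattices of index $q=q_v^r$, which is prime to $p$.

Each $\gamma\in\Lambda_r$ acts on $\mathscr D_\lambda$ through a unipotent element of $K_p$. So $\mathbf Z_p[[\gamma-1]]$ acts on $\mathscr D_\lambda$, commuting with $\Lambda_0$. In this ring $\gamma-1$ is a multiple of $\gamma^q-1$, and $\gamma^q\in\Lambda_0$. Thus $\gamma$ acts trivially on $H_*(\Lambda_0,\mathscr D_\lambda)$, and so $H_*(\Lambda_0,\mathscr D_\lambda)=H_*(\Lambda_r,\mathscr D_\lambda)$. The Leray spectral sequence completes the proof. ∎
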